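\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}

\newcommand{\mysubsection}[1]{\vspace{0.5em}\noindent\textbf{#1}\,}
\newcommand{\ph}[1]{\ensuremath{\mathtt{#1}}}
\newcommand{\pr}[1]{\textup{\textsc{#1}}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\st}{\mathit{state}}
\newcommand{\val}{\mathit{val}}
\newcommand{\col}{\mathit{col}}
\newcommand{\AtCCS}{\pr{AtCCS}}
\newenvironment{restated}[1]
  {\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\begin{document}
\title{Wait-Free Atomic Transactions at Local Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  An \emph{atomic transaction} reads and updates several memory cells in what
  appears to be one step. One would like every transaction to finish even when
  other processes stop, and to pay only for the conflicts that occur near it.
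  Known implementations with such guarantees either depend on a neighborhood
  whose radius grows with the size of the system, or use randomization against
  a scheduler that cannot observe the execution.

  We remove both restrictions for transactions that declare their cells in
  advance. We give a deterministic wait-free implementation from single-word
  compare-and-swap in which a transaction accesses only memory at constant
  distance in the conflict graph and takes
  $O(\Delta^2\log^* n)+\Delta^{O(1)}$ steps. Here $n$ is the number of
  processes and $\Delta$ measures the contention within constant distance. At
  constant distance, $\Omega(\log^* n)$ steps are necessary. A randomized
  variant takes $\Delta^{O(1)}$ expected steps against a strong adaptive
  scheduler, which answers a question of Ben-David and Blelloch.

  The main tool is a deterministic substitute for random priorities, built from
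  multiplicative weights and deletion codes. We apply the results to
  fine-grained locks and to the atomic blocks of the calculus \AtCCS. The
  exponent of $\Delta$ is large, so the construction is not a practical one.
\end{abstract}

\section{Introduction}

A programmer who replaces locks by transactions expects two things in return.
A stalled process should not prevent the others from finishing, and distant
parts of a program should not slow each other down. Either guarantee is easy to
provide alone. A global queue of requests, served by all processes, gives the
first~\cite{Herlihy}, and one lock per cell gives a form of the second. The
difficulty is to have both, because a transaction that helps a competitor
inherits the conflicts of that competitor.

Acciai, Boreale and Dal Zilio~\cite{ABD} meet this difficulty in their calculus
\AtCCS, which adds atomic blocks to asynchronous CCS. They observe that atomic
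blocks solve leader election, so that any implementation has to break symmetry,
and they suggest that probabilistic methods may keep the cost reasonable. Their
semantics allows a block to be aborted by its competitors any number of times.
We ask what it costs to rule this out, and whether randomness is needed.

The question has a long history in shared-memory computing. The first
implementations of multi-word operations~\cite{TSP,Barnes,IR,ST} are lock-free,
so an individual transaction may starve. Afek, Merritt, Taubenfeld and
Touitou~\cite{AMTT}, building on Attiya and Dagan~\cite{AD}, obtain wait-freedom
for transactions on a constant number of cells. Their cost depends on the
contention in a neighborhood of radius $O(\log^* n)$. Ben-David and
Blelloch~\cite{BB} obtain an expected cost polynomial in the size $L$ of
transactions and the contention $\kappa$ on a cell. Their algorithm needs an
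oblivious scheduler, and they leave the adaptive scheduler as an open question.

This work has two main contributions: (1) a deterministic wait-free
implementation of constant radius, with worst-case cost
$(\kappa L)^{O(1)}+O(\kappa^2L^2\log^* n)$; and (2) a randomized implementation
of constant radius, with expected cost $(\kappa L)^{O(1)}$ against a scheduler
that sees everything. Neither needs to know $\kappa$ or $L$. The precise
statements are in Section~\ref{sec:model}. Both use the same deterministic
arbitration protocol (Section~\ref{sec:impl}), whose analysis is the heart of the
paper (Section~\ref{sec:bound}). They differ only in how a transaction obtains a
short name (Section~\ref{sec:words}). We also show that the dependence on $n$
in~(1) is optimal at constant radius, and we derive implementations of locks and
of the atomic blocks of \AtCCS\ (Section~\ref{sec:enc}).
Section~\ref{sec:related} discusses related work and open problems. The longer
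proofs are collected in the appendices.

\section{The model}\label{sec:model}

There are $n$ asynchronous processes, with identifiers $1,\dots,n$, any of which
may stop at any time. A \emph{step} is a read, a write or a compare-and-swap
(CAS) on one location of shared memory. A location can hold a pointer, the value
of a cell, or an integer polynomial in $n$ and the number of cells. Local
computation is not counted. Records are freshly allocated and their addresses
are never reused. We do not consider memory reclamation.

\mysubsection{Transactions.}
The object to implement is a finite collection of \emph{cells}. A
\emph{transaction} $v$ consists of a nonempty set $D(v)$ of cells and a function
$f_v$, which maps the values of these cells to new values and an answer. A
process executes one transaction at a time, and the transaction is
\emph{pending} from its invocation to its response. We require
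linearizability~\cite{HW}: transactions appear to take effect one at a time,
each at a moment when it is pending.

\mysubsection{Conflicts and Locality.}
The \emph{conflict graph} of an execution joins two transactions if they share a
cell and are pending at the same time. Distances refer to this graph. For a cell
$c$, let $\kappa(c)$ be the largest number of transactions containing $c$ that
are simultaneously pending in the execution, and let
\[ \load(v)=\sum_{c\in D(v)}\kappa(c). \]
If transactions have at most $L$ cells and $\kappa(c)\le\kappa$ for all $c$,
every load is at most $\kappa L$. The degree of the conflict graph can still be
unbounded, since many short transactions may overlap a slow one.

Each location belongs to a cell or to a transaction, as determined by its
address. An implementation is \emph{$r$-local} if the process executing $v$
accesses only locations that belong to transactions at distance at most $r$ from
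$v$, or to their cells.

\mysubsection{Main Results.}
A step bound for $v$ counts the steps of the process that invoked $v$, including
those spent helping others. It holds whatever the other processes do.

\begin{theorem}\label{th:det}
  There is a deterministic, linearizable, $6$-local implementation in which every
  transaction $v$ returns within $O(\Delta^2\log^* n)+\Delta^{O(1)}$ steps, where
  $\Delta\ge4$ bounds the loads of the transactions at distance at most $25$
  from $v$. The implementation is given no bound on loads.
\end{theorem}

A \emph{strong adversary} chooses the schedule and the transactions to invoke,
knowing the whole past, including all coin flips.

\begin{theorem}\label{th:rand}
  There is a randomized, linearizable, $6$-local implementation such that, against
  every strong adversary that keeps all loads at most $\Delta$ (with
  $\Delta\geq4$) and from every reachable configuration, a pending transaction
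  returns within $\Delta^{O(1)}$ expected steps. The implementation uses neither
  $\Delta$ nor the identifiers of processes.
\end{theorem}

\begin{theorem}\label{th:lower}
  Every deterministic, linearizable, $r$-local implementation has an execution on
  $n$ cells, with all loads at most $4$, in which some transaction takes
  $\Omega(\log^* n/(r+1))$ steps.
\end{theorem}

Thus, for bounded loads and constant radius, the cost of a transaction is
$\Theta(\log^* n)$ without coins and $\Theta(1)$ with coins. Our proofs give
$O(\Delta^{167})$ for the term $\Delta^{O(1)}$, with a very large constant. We
chose the parameters to keep the arithmetic simple.

\mysubsection{Example: Priorities and Helping.}
The following discussion is only motivation. Suppose that conflicting
transactions have distinct priorities, and that each helps its superiors before
running. The helping tree may have branching $\Delta$ and depth close to the
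number of priorities, hence exponential size. If helping is cut at a fixed depth,
a transaction must sometimes abort a superior, and the scheduler can try to make
the aborts repeat.

Random priorities offer a way out. A transaction tosses $O(\log\Delta)$ coins and
competes only if it wins them all, in which case its neighbors have probably lost
one. We imitate the coins by a deterministic rule that balances the outcomes
against everything the transaction has seen of its neighbors. Such a rule cannot
separate two outcomes chosen simultaneously, and the scheduler can make many
choices simultaneous. We therefore label the successive choices by the letters of
a word, and allow two choices to be simultaneous only if their letters agree. The
simultaneous choices then spell a common subsequence of two words. It suffices to
use words that have no long common subsequence.

\mysubsection{Notation.}
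Logarithms are in base $2$, except for $\ln$. A \emph{length} is a power of two
$\ell\ge16$, and its \emph{capacity} is $d_\ell=2^{\ell/4}$. We write $x[i]$ for
the $i$th letter of a word $x$, and we put $\beta=2^{-16}$.

\section{The Implementation}\label{sec:impl}

The implementation has two layers. The outer layer gives each transaction a fixed
list of competitors and organizes helping. The inner layer is a state machine for
each transaction, which any nearby process can advance.

\mysubsection{Registration and Helping.}
A cell $c$ has a pointer $\val(c)$ to an immutable record holding its value, and
an array of $n+1$ \emph{slots}, initially $\bot$. A transaction $v$ has a
descriptor containing $D(v)$, $f_v$, a bit $\mathit{active}(v)$, initially false,
a write-once list $N(v)$, initially $\bot$, and a pointer $\st(v)$, initially
\ph{idle}. Table~\ref{tab:outer} gives the procedures.

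\begin{table}[!t]
\centering\small
\fbox{\begin{minipage}{0.95\textwidth}
$\pr{Execute}(v)$
\begin{enumerate}
\item \emph{Register} on each $c\in D(v)$. Try the slots in order. On each slot,
  CAS from $\bot$ to $v$ and, if this fails, CAS from \ph{free} to $v$. Stop at
  the first success.
\item For each $u\ne v$ in $\pr{Collect}(v)$, if $\mathit{active}(u)$ is true,
  call $\pr{Finish}(u)$.
\item Set $\mathit{active}(v)$ to true and call $\pr{Finish}(v)$.
\item Write \ph{free} in the slots held by $v$. Return the answer in $\st(v)$.
\end{enumerate}
$\pr{Collect}(u)$
\begin{enumerate}
\item For each $c\in D(u)$, read the slots in order up to the first $\bot$. Return
  the set of transactions found.
\end{enumerate}
$\pr{Finish}(u)$
\begin{enumerate}
\item Let $K=\pr{Collect}(u)$. CAS $N(u)$ from $\bot$ to $K\setminus\{u\}$.
\item Let $x=\pr{Word}(u,K)$. CAS $\st(u)$ from \ph{idle} to the initial state with
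  word $x$.
\item While $u$ is not in phase \ph{done}, perform a \emph{sweep}: call
  $\pr{Move}(w)$ for each $w$ reachable from $u$ by following at most four lists
  $N(\cdot)$ that are already set.
\end{enumerate}
$\pr{Move}(v)$
\begin{enumerate}
\item Read $\st(v)$. Return if $v$ is \ph{idle} or \ph{done}.
\item Read $\st(u)$ for each $u\in N(v)$. These states form the \emph{view}.
\item Apply Table~\ref{tab:inner}. If it says to wait, return. Otherwise CAS
  $\st(v)$ from the pointer read in line 1 to a fresh record holding the new
  state.
\end{enumerate}
\end{minipage}}\vspace{0.5em}
\caption{The Outer Layer: Registration and Helping.}\label{tab:outer}
\end{table}

A transaction is \emph{launched} when its state leaves \ph{idle}, and it is
\emph{live} from then until it is \ph{done}. Two transactions are \emph{adjacent}
if each is in the list of the other. Line 2 of \pr{Execute} forces a newcomer to
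finish the transactions that could have missed it.

\begin{lemma}\label{lem:door}
  \begin{enumerate}
  \item Registering $u$ and calling $\pr{Collect}(u)$ take $O(\load(u))$ steps. The
    call returns at most $\load(u)$ transactions, among them all those registered
    on a cell of $u$ throughout the call.
  \item The members of $N(u)$ are neighbors of $u$ in the conflict graph.
  \item Two transactions that share a cell and are live at the same time are
    adjacent.
  \end{enumerate}
\end{lemma}

\mysubsection{Words.}
The letters are the integers $1,\dots,20$. For each length we fix a code as in the
next lemma.

\begin{lemma}\label{lem:code}
  For every length $\ell$ there is a set $C_\ell$ of $2^\ell$ words with $\ell$
  letters such that consecutive letters of a word are different, and no two words
  have a common subsequence of $3\ell/4$ letters.
\end{lemma}
\begin{proof}
  At least $19^\ell$ words satisfy the first condition. A given word has a common
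  subsequence of $3\ell/4$ letters with at most
  $2^\ell\cdot2^\ell\cdot20^{\ell/4}<9^\ell$ words: choose its positions in both
  words, then the remaining letters. A greedy choice yields at least
  $(19/9)^\ell\ge2^\ell$ words.\qed
\end{proof}

A launched transaction $v$ has a word $x_v\in C_{\ell_v}$. Until
Section~\ref{sec:words} we use only two properties of \pr{Word}:
\begin{description}
\item[(W1)] $|N(v)|\le d_{\ell_v}\le\max(16,\load(v)^2)$;
\item[(W2)] adjacent launched transactions have different words.
\end{description}

\mysubsection{Attempts.}
A live transaction makes a sequence of \emph{attempts}, each named by the
transaction and a number. Its state consists of its word, the current attempt
number, a \emph{phase}, a \emph{level} $i$, two sets $Q$ and $R$ of attempts, and
counters described below. Initially the phase is \ph{rest}, the sets are empty and
all numbers are zero. The transitions are in Table~\ref{tab:inner}.

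\begin{table}[!t]
\centering\small
\fbox{\begin{tabular}{l@{\quad}p{0.8\textwidth}}
\ph{rest} & Wait if the view shows an attempt of $Q$ in progress. Otherwise
  \emph{announce} the next attempt, set $i:=0$ and go to \ph{open}.\\[0.4em]
\ph{open} & Let $Q$ be the set of attempts that are playing in the view. Go to
  \ph{clear}.\\[0.4em]
\ph{clear} & Wait if the view shows an attempt of $Q$ in progress. Otherwise go to
  \ph{start}.\\[0.4em]
\ph{start} & Let $R$ be the set of attempts in progress in the view. If one of them
  belongs to a transaction with a shorter word, \emph{yield}: go to \ph{ended}.
  Otherwise go to \ph{ready}.\\[0.4em]
\ph{ready} & Wait if the view shows a flag smaller than $x_v[i+1]$. Otherwise
  \emph{raise} the flag: go to \ph{flag}.\\[0.4em]
\ph{flag} & If the view shows a flag smaller than $x_v[i+1]$, \emph{retreat}: go to
  \ph{ready}. Otherwise wait if it shows a larger flag. Otherwise \emph{decide}.
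  On \emph{quit}, go to \ph{ended}. On \emph{stay}, increase $i$, and go to
  \ph{full} if $i=\ell_v$ and to \ph{ready} if not.\\[0.4em]
\ph{full} & If the view shows an attempt in phase \ph{full}, \ph{won} or \ph{write},
  \emph{collide} with it: go to \ph{ended}. Otherwise go to \ph{won}.\\[0.4em]
\ph{won} & Read $\val(c)$ for all $c\in D(v)$ and evaluate $f_v$. Store in the state
  the pointers read, fresh records with the new values, and the answer. Go to
  \ph{write}.\\[0.4em]
\ph{write} & For each $c\in D(v)$, CAS $\val(c)$ from the stored old pointer to the
  stored new one. Go to \ph{done}.\\[0.4em]
\ph{ended} & Let $Q$ be the set of attempts in progress in the view. Go to \ph{rest}.
\end{tabular}}\vspace{0.5em}
\caption{The Inner Layer: Moves of a Transaction $v$.}\label{tab:inner}
\end{table}

An attempt is \emph{in progress} in the phases from \ph{open} to \ph{write}, and it
is \emph{playing} in the phases from \ph{start} to \ph{write}. It \emph{ends} when
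it ceases to be in progress. The set $R$ computed in phase \ph{start} is its
\emph{field}. A transaction $v$ in phase \ph{flag} at level $i$ shows the
\emph{flag} $x_v[i+1]$.

A \emph{move} is a call of \pr{Move} whose final CAS succeeds. Only moves count as
decisions, collisions and so on. A view is not a snapshot, and it may be out of
date when the move takes effect. We use only this consequence of fresh allocation:
\emph{the state of $v$ is constant from the first read of a move of $v$ to its
final CAS}. In particular, if a move of $v$ sees an attempt of $u$ in progress,
then $u$ and $v$ are live at that moment, so they are adjacent.

\mysubsection{Decisions.}
Let $v$ have length $\ell$. It keeps an \emph{own counter} for each level $i<\ell$,
and a \emph{watch counter} for each triple $(u,i,j)$ with $u\in N(v)$,
$0\le i<\ell$ and $0\le j\le\ell$. A counter records the numbers $s$ of stays and
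$q$ of quits charged to it, over all attempts of $v$. Its \emph{weight} is
\[ (1/2)^s(1+\beta)^q\ \text{ for an own counter},\qquad
   (3/2)^s(1-\beta)^q\ \text{ for a watch counter}. \]

A decision of $v$ \emph{watches} an attempt $B$ of $u$ if $\ell_u=\ell$, $B$ is in
the current field of $v$, and the view of the decision shows $B$ in progress. A
decision at level $i$ is charged to the own counter of level $i$. It is also
charged to $(u,i,j)$ whenever it watches an attempt of $u$ and sees it at level
$j$. The outcome is \emph{stay} if the weight of the own counter is at least the
total weight of these watch counters, and \emph{quit} otherwise.

\mysubsection{Safety and Waiting.}
The next two facts do not depend on the outcomes of decisions. They are proved,
with Lemma~\ref{lem:door}, in Appendix~\ref{app:impl}. A live transaction is
\emph{enabled} if Table~\ref{tab:inner} does not tell it to wait when its view
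consists of the current states.

\begin{proposition}\label{prop:lin}
  Two transactions that share a cell are never simultaneously in the phases
  \ph{won} or \ph{write}. The implementation is linearizable.
\end{proposition}

\begin{lemma}\label{lem:chain}
  In every reachable configuration, from every live transaction one can reach an
  enabled one by following at most four lists of live transactions.
\end{lemma}

\section{Bounding the Number of Attempts}\label{sec:bound}

By Lemma~\ref{lem:chain}, some nearby transaction moves during every sweep. It
remains to show that no transaction can move often. Throughout this section we fix
a finite execution. The proofs are in Appendix~\ref{app:bound}.

\mysubsection{Balance.}
On every counter, the decision rule behaves like a coin that says \emph{stay} with
probability about $\beta$.

\begin{lemma}\label{lem:balance}
  Suppose that $m$ decisions, of which $s$ are stays, are charged to a counter of a
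  transaction of length $\ell$. For an own counter, $s\ge\beta m-\ell$. For a watch
  counter, $s\le\frac52\beta m+2\ell$.
\end{lemma}

\mysubsection{Pairs of Attempts.}
Let $v$ and $u$ be adjacent. An attempt $A$ of $v$ and an attempt $B$ of $u$ form a
\emph{pair} if one is in the field of the other. The waits in the phases \ph{rest}
and \ph{clear} ensure that there are few pairs, and that the members of a pair
start level with each other.

\begin{lemma}\label{lem:field}
  \begin{enumerate}
  \item An attempt of $u$ is in the field of at most one attempt of $v$.
  \item If $(A,B)$ is a pair, then the move that computes the field of either
    attempt reads the other transaction after both attempts have been announced.
  \item If $A$ collides with $B$, then each is in the field of the other, and
    $\ell_u=\ell_v$.
  \end{enumerate}
\end{lemma}

\mysubsection{Walks.}
Suppose now that $\ell_u=\ell_v=\ell$. A \emph{position} is an element of
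$\{0,\dots,\ell\}^2$. There is an \emph{arc} from the position $(i,j)$ to
$(i+1,j)$, one to $(i,j+1)$ and, if $x_v[i+1]=x_u[j+1]$, one to $(i+1,j+1)$,
whenever these are positions. A decision of $v$ charged to $(u,i,j)$, or a
decision of $u$ charged to $(v,j,i)$, is said to be \emph{at} $(i,j)$. It
\emph{belongs to} the pair formed by the deciding attempt and the watched one.

\begin{lemma}\label{lem:walk}
  To each pair $(A,B)$ one can assign a walk along arcs, starting at $(0,0)$, such
  that:
  \begin{enumerate}
  \item every decision belonging to the pair is at a position of the walk, and at
    most one decision of $v$ and one of $u$ are at any given position;
  \item for every arc of the walk, a stay belonging to the pair is at its origin;
  \item if $A$ collides with $B$, the walk reaches $(\ell,\ell)$.
  \end{enumerate}
\end{lemma}

A transaction fills an attempt by staying $\ell$ times, which happens with
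frequency at least about $\beta^\ell$. A collision needs a walk with at least
$5\ell/4$ arcs, and each arc is taken with frequency at most about $5\beta$. Since
$(5\beta)^{5/4}<\beta/2$, collisions are much rarer than full attempts.

\begin{proposition}\label{prop:coll}
  Suppose that $v$ has length $\ell$ and announces $T$ attempts. For each
  $u\in N(v)$, at most $2^{1-\ell}\beta^\ell T+O(\ell^3)$ of them collide with an
  attempt of $u$.
\end{proposition}

Every full attempt but the last collides, so the two estimates are compatible only
if $T$ is small.

\begin{proposition}\label{prop:att}
  A transaction of length $\ell$ announces $O(2^{17\ell})$ attempts.
\end{proposition}

\begin{proposition}\label{prop:finish}
  If all loads at distance at most $24$ from $u$ are at most $\Delta$, with
  $\Delta\ge4$, then line 3 of $\pr{Finish}(u)$ takes $O(\Delta^{165}\log^3\Delta)$
  steps.
\end{proposition}

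\section{Breaking Symmetry}\label{sec:words}

We give two versions of $\pr{Word}(u,K)$. The results of this section, and then the
three theorems, are proved in Appendix~\ref{app:words}.

\mysubsection{Deterministic Words.}
We use the color reduction of Linial, in the wait-free manner of~\cite{BFLOR}. It
rests on the following fact~\cite[Lemma 5.1]{Linial}: for integers $m>d\ge2$ there
are $m$ subsets of $\{1,\dots,5\lceil d^2\log m\rceil\}$, none of which is covered
by $d$ others.

Let $\ell$ be the least length with $|N(u)|\le d_\ell$, and write $d=d_\ell$. Put
$m_0=n$ and, as long as $m_r>2^\ell$, put $m_{r+1}=5\lceil d^2\log m_r\rceil$. Let
$\rho$ be the last index. For $r<\rho$, fix a family $S_r(1),\dots,S_r(m_r)$ as
above. The descriptor of $u$ has write-once \emph{colors}
$\gamma_0(u),\dots,\gamma_\rho(u)$. The color $\gamma_0(u)$ is the identifier of the
process that invoked $u$, and we regard it as set at the moment when $N(u)$ is.

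For $r=0,\dots,\rho-1$, the caller does the following. It reads $\gamma_r(u)$. It
then reads $\gamma_r(w)$ for every $w\in N(u)$ whose list is set and gives the same
length $\ell$. It picks an element of $S_r(\gamma_r(u))$ that lies in no set
$S_r(\gamma)$ with $\gamma\ne\gamma_r(u)$ among the colors it found. It tries to
install this element in $\gamma_{r+1}(u)$ by a CAS from $\bot$. At the end it
returns the word of $C_\ell$ with number $\gamma_\rho(u)$.

\begin{proposition}\label{prop:detword}
  This procedure satisfies \textup{(W1)} and \textup{(W2)}, and it takes
  $O(\load(u)\log^* n)$ steps.
\end{proposition}

\mysubsection{Random Words.}
A process cannot simply draw its own word. The adversary could delay its write
until a competitor has drawn the same one. We let the helpers draw as well, and we
let the length grow with the number of helpers.

The caller takes the least length $\ell$ with $\max(|N(u)|,|K|)\le d_\ell$. The
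descriptor of $u$ has a pointer $\col(u)$, initially $\bot$, to a fresh record
containing a word marked \emph{trial} or \emph{final}. The caller repeats the
following.
\begin{enumerate}
\item Read $\col(u)$. If it is final, return its word.
\item If it is a trial $x$, read $\col(w)$ for all $w\in N(u)$. If none of them
  holds $x$, CAS $\col(u)$ from the pointer read in line 1 to a final record with
  word $x$.
\item If it is $\bot$, or a trial that was found at a member of $N(u)$, draw a
  uniformly random word of $C_\ell$. CAS $\col(u)$ from the pointer read in line 1
  to a trial record with this word.
\end{enumerate}

\begin{proposition}\label{prop:randword}
  This procedure satisfies \textup{(W1)} and \textup{(W2)}. Against every strong
  adversary and from every reachable configuration, a call makes fewer than $7$
  further iterations in expectation.
\end{proposition}

\section{Encoding Concurrency Primitives}\label{sec:enc}

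\mysubsection{Fine-Grained Locks.}
In the setting of~\cite{BB}, a request names at most $L$ locks and a critical
section of at most $\tau$ steps, and at most $\kappa$ pending requests name any one
lock. Ben-David and Blelloch show that code made of reads, writes and CAS can be
made \emph{idempotent} with constant overhead. This means that any number of
interleaved runs have the effect of a single run, which takes place between the
first step of any run and the end of the first completed run. Mutual exclusion
requires these intervals to be disjoint for requests that share a lock.

\begin{corollary}
  There are wait-free locks in which every request succeeds within
  $(\kappa L)^{O(1)}\tau$ expected steps against a strong adversary, or
  deterministically within $(\kappa L)^{O(1)}\tau+O(\kappa^2L^2\log^* n)$ steps.
\end{corollary}
\begin{proof}
  Treat locks as cells. Replace the phases \ph{won} and \ph{write} by one phase
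  \ph{won}, whose move runs the idempotent code to completion and goes to \ph{done}.
  The interval of the critical section lies within this phase, so the first part of
  Proposition~\ref{prop:lin} gives mutual exclusion. Each call of \pr{Move} costs
  $O(\tau)$ more steps, and the analysis is otherwise unchanged.\qed
\end{proof}

\mysubsection{Atomic Blocks.}
A state $\sigma$ of \AtCCS~\cite{ABD} is a multiset of names. We represent it by one
cell per name, holding its multiplicity. To a block $\mathtt{atom}(M)$ we associate
a transaction on the names that occur in $M$, or on a private cell if there are
none. Its function evaluates $M$ in $\sigma$, treating alternatives from left to
right. This consults only the names of $M$. If the evaluation reaches
$\mathtt{end}$ with log $\delta$, the transaction removes the names read in
$\delta$, adds those written, and answers \emph{commit}. If it reaches
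$\mathtt{retry}$, the transaction changes nothing and answers \emph{retry}, and the
block may be called again.

\begin{corollary}
  The calls of the blocks of $\mathtt{atom}(M_1)\mid\dots\mid\mathtt{atom}(M_k)$ can
  be executed within the bounds of Theorems~\ref{th:det} and~\ref{th:rand}. Every
  execution corresponds to a reduction sequence of \AtCCS\ that never uses the
  validation failure \pr{(atFail)}. A block commits if its evaluation succeeds in
  every state that occurs during its call.
\end{corollary}
\begin{proof}
  Take the calls in linearization order. A call that commits is matched by
  \pr{(atSt)}, a sequence of \pr{(atPass)}, then \pr{(atOk)} and one \pr{(out)} for
  each name written. The rule \pr{(atOk)} applies because the reads were checked
  against the same state. A call that answers \emph{retry} is matched by
  \pr{(atSt)}, a sequence of \pr{(atPass)} and \pr{(atRe)}. The last claim holds
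  because a call is linearized while it is pending.\qed
\end{proof}

In particular, this covers the blocks by which~\cite{ABD} encodes preemptive choice
and join patterns.

\section{Future and Related Works}\label{sec:related}

We first review the implementations that are closest to ours. Attiya and
Dagan~\cite{AD} introduced deterministic coloring into the subject, for lock-free
operations on two cells, and Afek et al.~\cite{AMTT} extended the approach to
wait-free operations on a constant number of cells. Both have radius
$O(\log^* n)$. Attiya and Hillel~\cite{AH} obtain a lock-free algorithm whose radius
depends only on the size of operations, using a two-word primitive. Attiya and Dagan
also prove a lower bound of order $\log\log^* n$ with no restriction on accesses.
Theorem~\ref{th:lower} is a simple variant of their reduction from symmetry breaking
on a ring.

Ben-David and Blelloch~\cite{BB} obtain $O(\kappa^3L^3\tau)$ expected steps against
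an oblivious scheduler. This is far smaller than our bound in the setting where it
applies. We borrow from them the idea of finishing earlier competitors before
revealing a priority, and our slots are a simplified form of their active sets. More
recent wait-free locks include those of Che~\cite{Che}, which exclude the
acquisition of several locks, and the randomized locks of Aeini et al.~\cite{ABGW},
which we know only through their description in~\cite{Che}. We know of no earlier
implementation for overlapping sets of cells with the guarantees of
Theorem~\ref{th:det} or Theorem~\ref{th:rand}.

A second line of work concerns dining philosophers in message-passing systems. Choy
and Singh~\cite{CS} use doorways and preemption to confine the effect of a crash to
constant distance, and report polynomial response time and message complexity on a
fixed colored graph. Their algorithms are blocking. Our inner layer plays a similar
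role, and our waits are doorways in their sense. What helping requires of it is a
bound on the moves of each transaction, under every schedule and on a changing
graph, and we prove this directly.

Several other ingredients are known. The flags follow one-bit mutual
exclusion~\cite{Lamport}. The decision rule is a pessimistic
estimator~\cite{Raghavan}, and thinning a set of competitors while controlling pairs
is in the spirit of local rounding~\cite{FGGKR}. Lemma~\ref{lem:code} is the usual
greedy construction of deletion codes~\cite{SZ}. Anderson and Woll~\cite{AW} use
sequences that a scheduler cannot align for a different purpose, the sharing of
work. The combination in Lemma~\ref{lem:walk} and Proposition~\ref{prop:coll}
appears to be new.

The most pressing open problem is the exponent of $\Delta$, which would have to drop
drastically for the method to be of practical use. It would also be good to bound
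the space, and to replace the peak contention of a cell by its contention during the
transaction. Finally, our transactions declare their cells, as the blocks of \AtCCS\
do. For transactions that discover an unbounded set of cells as they run, Ellen et
al.~\cite{EFKMT} show that no universal construction is both wait-free and
disjoint-access parallel. The cost of discovering a bounded set of cells is not
settled by our results.

\appendix

\section{Proofs of Section~\ref{sec:impl}}\label{app:impl}

We start with the outer layer, on which the other proofs depend.

\begin{proof}[of Lemma~\ref{lem:door}]
  (1) Say that a transaction is at index $i$ of the cell $c$ while it is trying or
  holding slot $i$. We claim that, for $1\le i\le\kappa(c)+1$, at most
  $\kappa(c)-i+1$ transactions are at indices $i$ or higher. For $i=1$ this is the
  definition of $\kappa(c)$. A transaction passes from $i$ to $i+1$ when its second
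  CAS fails. The slot is then neither $\bot$ nor \ph{free}, so it is held by another
  transaction, which remains at index $i$. Hence the bound for $i$ gives the bound for
  $i+1$, and only the first $\kappa(c)$ slots are ever used. This gives the bounds on
  steps and on size. A slot never returns to $\bot$, and it is tried only after all
  earlier slots have left $\bot$. So a scan reaches every slot that is held throughout
  it.

  (2) The collect that defines $N(u)$ begins after $\mathit{active}(u)$ is set and
  ends before $u$ is launched, so $u$ is pending throughout. A transaction found in a
  slot is pending at that time.

  (3) Suppose that $u$ and $v$ share a cell and are live at the same time. Then
  neither is done when the other is launched. Suppose that $u\notin N(v)$. The collect
  that defines $N(v)$ ends before $v$ is launched, so $u$ frees no slot before it
  ends. By (1), the registration of $u$ was not complete when this collect began.
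  Hence line 2 of $\pr{Execute}(u)$ begins after $\mathit{active}(v)$ is set. This line
  ends before $u$ is launched, so $v$ is registered throughout it. Therefore it finds
  $v$ and calls $\pr{Finish}(v)$, and $v$ is done before $u$ is launched, a
  contradiction. By symmetry $v\in N(u)$.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:lin}]
  Suppose that $u$ and $v$ share a cell and are both in \ph{won} or \ph{write}. They
  are adjacent by Lemma~\ref{lem:door}. Let $v$ be the one whose last entry into
  \ph{full} is later. The move that took $v$ to \ph{won} read the state of $u$ after
  that entry. It saw $u$ in \ph{full}, \ph{won} or \ph{write}, so it would have
  collided. This proves the first claim.

  Call the time that $v$ spends in \ph{won} and \ph{write} its \emph{critical period}.
  We show, by induction along the execution, that the first CAS on $\val(c)$ made on
  behalf of $v$ occurs in this period and succeeds, and that all later ones fail. The
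  stored old pointer was read while $v$ was in \ph{won}. The transaction $v$ cannot
  become \ph{done} before the first CAS. So, between that read and the first CAS, no
  other transaction containing $c$ is in its critical period, and by induction
  $\val(c)$ does not change. The first CAS thus succeeds. Every successful CAS installs
  a pointer that $\val(c)$ has never held, so the old pointer does not return and later
  CAS operations fail.

  Consequently $v$ reads, in each of its cells, the value written by the previous
  transaction with a critical period on that cell, or the initial value if there is
  none. Linearize each transaction when it enters \ph{write}. This moment is in its
  critical period, and the transaction is then pending.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:chain}]
  Only the phases \ph{rest}, \ph{clear}, \ph{ready} and \ph{flag} can wait. A
  transaction in \ph{rest} waits for an attempt in progress, whose transaction is
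  enabled or in \ph{clear}, \ph{ready} or \ph{flag}. A transaction in \ph{clear} waits
  for an attempt that was playing and has not ended, whose transaction is enabled or in
  \ph{ready} or \ph{flag}. A transaction in \ph{ready} waits for one in \ph{flag}.
  Finally, a transaction $v$ in \ph{flag} waits for some $u$ with a larger flag. Since
  $u$ and $v$ are adjacent, $u$ sees a smaller flag and is enabled to retreat.\qed
\end{proof}

\section{Proofs of Section~\ref{sec:bound}}\label{app:bound}

The first lemma concerns one transaction in isolation.

\begin{proof}[of Lemma~\ref{lem:balance}]
  Consider a decision, with own weight $a$ and total watch weight $b$. A stay changes
  the sum of all weights by $(b-a)/2$, and it is chosen when $a\ge b$. A quit changes
  the sum by $\beta(a-b)$, and it is chosen when $a<b$. So the sum never increases.
  Initially it is the number of counters, which is at most
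  $\ell+d_\ell\,\ell(\ell+1)\le2^\ell$ by (W1). Hence every weight is at most $2^\ell$.

  Let $q=m-s$. For a watch counter we get
  $s\ln(3/2)\le\ell\ln2+q\beta/(1-\beta)$, so $s\le2\ell+\frac52\beta q$. For an own
  counter we get $q\beta/(1+\beta)\le(\ell+s)\ln2$, so $\beta q\le0.7(\ell+s)$ and
  $\beta m\le s+\ell$.\qed
\end{proof}

The next two proofs establish the structure that holds under every schedule.

\begin{proof}[of Lemma~\ref{lem:field}]
  (1) Let $B$ be in the field of $A$. If $v$ has a later attempt, then after $A$ it
  makes a move from \ph{ended}, which reads $u$ after the announcement of $B$. Either
  $B$ has already ended, or $B$ is put in $Q$ and $v$ remains in \ph{rest} until $B$
  ends. So $B$ ends before the next attempt of $v$ is announced, and it is in no later
  field.

  (2) By symmetry, assume that $B$ is in the field of $A$. The claim is then clear for
  the move that computes the field of $A$. Suppose that the move computing the field
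  of $B$ reads $v$ before $A$ is announced. Then $B$ is playing from that read until it
  ends. The move of $A$ from \ph{open} either finds that $B$ has ended or puts $B$ in
  $Q$. In both cases $B$ ends before $A$ enters \ph{start}, so $B$ is not in the field
  of $A$, a contradiction.

  (3) Let $t$ be the time at which the colliding move of $A$ reads $u$. At $t$, both
  attempts are in progress and have computed their fields. The one announced later
  computed its field between the two announcements' maximum and $t$, so its field
  contains the other. Thus they form a pair. By (2), both field moves read the other
  transaction after both announcements and before $t$, so each attempt is in the field
  of the other. Neither has yielded, so the lengths are equal.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:walk}]
  We first observe that a decision of $A$ watches $B$ if and only if it reads $u$
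  before $B$ ends. Indeed, in that case the earlier move that computed the field of $A$
  also read $u$ before $B$ ended, and after $B$ was announced by
  Lemma~\ref{lem:field}(2). So $B$ is in the field and is seen in progress. The converse
  is immediate. Hence the decisions of $A$ that belong to the pair form an initial
  segment of the decisions of $A$, and similarly for $B$.

  The \emph{span} of such a decision is the time interval from its read of the other
  transaction to its final CAS. The deciding transaction shows its flag throughout the
  span. Spans of the same transaction are disjoint.

  Suppose that a span of $A$ and a span of $B$ intersect. The later of the two reads
  lies in the other span, so it sees the other flag. A decision is made only when all
  flags in the view are equal to one's own. Therefore the two decisions have the same
  letter. If a span met two spans of the other attempt, it would meet two consecutive
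  ones, whose letters differ by Lemma~\ref{lem:code}. So each span meets at most one
  other.

  The decisions of the pair thus fall into \emph{groups}, totally ordered in time. A
  group is either a single decision, or two decisions with intersecting spans and equal
  letters. Only the last group can contain a quit. Indeed, after a quit one attempt has
  ended, so it makes no more decisions and is no longer watched.

  Consider a group preceded by $i$ decisions of $A$ and $j$ decisions of $B$, all of
  which are stays. A decision of $A$ in this group is made at level $i$. It reads $u$
  after the CAS operations of all earlier groups. It does so before the CAS of its
  partner, if it has one, and before those of later groups. It also precedes the
  decisions of $B$ that do not belong to the pair, since these read $v$ after $A$ has
  ended. So it sees $B$ at level $j$. The same holds with $A$ and $B$ exchanged, and all
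  decisions of the group are at $(i,j)$.

  Let the walk take one arc for each group that contains no quit. From $(i,j)$ it goes
  to $(i+1,j)$, to $(i,j+1)$ or to $(i+1,j+1)$, according to whether the group has a
  decision of $A$, of $B$ or of both. In the last case $x_v[i+1]=x_u[j+1]$, so the arc
  exists. This proves (1) and (2).

  If $A$ collides with $B$, then at the time of the colliding read both attempts are in
  progress and each has made $\ell$ stays. By the first observation, all these decisions
  belong to the pair. This proves (3).\qed
\end{proof}

We now count walks, and then attempts.

\begin{proof}[of Proposition~\ref{prop:coll}]
  If there is a collision, then $u$ and $v$ are adjacent and $\ell_u=\ell$, by
  Lemma~\ref{lem:field}(3). Let $\nu(z)$ be the number of pairs whose walk visits the
  position $z$. Write $o=(0,0)$ and $e=(\ell,\ell)$. The number of collisions is at most
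  $\nu(e)$. Each attempt of $v$ has at most one attempt of $u$ in its field, and it is in
  the field of at most one, by Lemma~\ref{lem:field}(1). Thus $\nu(o)\le2T$.

  Put $\lambda=5\beta$. The decisions of $v$ at $z$ are exactly those charged to one
  watch counter, and there are at most $\nu(z)$ of them by Lemma~\ref{lem:walk}(1). The
  same holds for $u$. By Lemma~\ref{lem:balance}, there are at most
  $\lambda\nu(z)+4\ell$ stays at $z$. By Lemma~\ref{lem:walk}(2),
  \begin{equation}\label{eq:out}
    \text{at most $\lambda\nu(z)+4\ell$ walks leave $z$ along an arc.}
  \end{equation}

  A path from $o$ to $e$ with $k$ diagonal arcs has $2\ell-k$ arcs. Its diagonal arcs give
  a common subsequence of $x_v$ and $x_u$ with $k$ letters. By (W2) and
  Lemma~\ref{lem:code}, the path has at least $5\ell/4$ arcs. Let $h(z)$ be the minimum of
  $5\ell/4$ and the least number of arcs on a path from $o$ to $z$, and put
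  $W(z)=\lambda^{-h(z)}$. Then $W(o)=1$, the maximum of $W$ is
  $W(e)=\lambda^{-5\ell/4}$, and $W(z')\le W(z)/\lambda$ for every arc from $z$ to $z'$.

  A walk that visits a position other than $o$ enters it along exactly one arc, and no arc
  leaves $e$. So (\ref{eq:out}) gives
  \[ \sum_{z\ne o}W(z)\nu(z)\ \le\
     \sum_{z\ne e}\frac{W(z)}{\lambda}\bigl(\lambda\nu(z)+4\ell\bigr). \]
  Cancelling the common terms and dividing by $W(e)$, we obtain
  \[ \nu(e)\le\lambda^{5\ell/4}\,\nu(o)+\frac{4\ell(\ell+1)^2}{\lambda}. \]
  Finally, $\lambda^{5/4}=5^{5/4}\,2^{-20}<2^{-17}=\beta/2$.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:att}]
  Let $v$ have length $\ell$. Suppose that it announces $T$ attempts, of which $Y$ yield
  and $F$ reach the phase \ph{full}. For $i<\ell$, let $a_i$ be the number of its decisions
  at level $i$, and put $a_\ell=F$. Only the last attempt can be unfinished. Hence
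  $a_0\ge T-Y-1$ and, by Lemma~\ref{lem:balance}, $a_{i+1}\ge\beta a_i-\ell-1$. It follows
  that
  \[ F\ \ge\ \beta^\ell(T-Y-1)-\frac{\ell+1}{1-\beta}\ \ge\ \beta^\ell(T-Y)-2\ell. \]
  Every full attempt, except perhaps the last, collides. By (W1) and
  Proposition~\ref{prop:coll},
  \[ F\ \le\ 1+d_\ell\bigl(2^{1-\ell}\beta^\ell T+O(\ell^3)\bigr)
      \ \le\ \tfrac12\beta^\ell T+O(2^\ell). \]
  Since $\beta^{-\ell}=2^{16\ell}$, the two inequalities give $T\le2Y+C\,2^{17\ell}$ for an
  absolute constant $C$.

  We prove $T\le2C\,2^{17\ell}$ by induction on the length. If $\ell=16$, then $Y=0$. In
  general, an attempt that yields has in its field an attempt of a member of $N(v)$ of
  length at most $\ell/2$. By Lemma~\ref{lem:field}(1), each such attempt accounts for at
  most one yield. So $2Y\le2\cdot2^{\ell/4}\cdot2C\,2^{17\ell/2}\le C\,2^{17\ell}$.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:finish}]
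  By (W1), a transaction of load at most $\Delta$ has at most $\Delta$ members in its list
  and satisfies $2^\ell\le\Delta^8$. By Proposition~\ref{prop:att}, it makes
  $O(\Delta^{136})$ attempts, and hence fewer than $G=O(\Delta^{136}\log\Delta)$ decisions.

  Let $p_k(w)$ be the number of times that $w$ raises a flag whose letter is at most $k$, so
  that $p_0(w)=0$. Each raise is followed by a decision or a retreat, unless it is the last
  move of $w$. Charge a retreat to a raise that produced a smaller flag in its view. After
  retreating, $w$ raises the same letter again only when it sees no smaller flag, so the
  flag that caused the retreat has been lowered by then. Thus $w$ charges each raise at most
  once. For $w$ of load at most $\Delta$, this gives
  \[ p_k(w)\le G+\sum_{w'\in N(w)}p_{k-1}(w'). \]
  If all loads at distance at most $19$ from $w$ are at most $\Delta$, then
  $p_{20}(w)\le2\Delta^{19}G$. Apart from raises, retreats and decisions, there are $O(1)$
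  moves per attempt. So $w$ changes state $O(\Delta^{155}\log\Delta)$ times, counting its
  launch.

  Let $U$ be the set of transactions reachable from $u$ by following at most five lists, as
  they stand at the end of the execution. We have $|U|\le2\Delta^5$, and the bound above
  applies to every member of $U$. Consider a complete sweep that begins while $u$ is live.
  Suppose that no member of $U$ changes state during it. By Lemma~\ref{lem:chain}, the sweep
  calls $\pr{Move}(w)$ for an enabled $w$. Since $N(w)\subseteq U$, the view consists of the
  current states. The call does not wait and its CAS succeeds, a contradiction. Hence the
  caller performs $O(\Delta^{160}\log\Delta)$ sweeps.

  A sweep makes $O(\Delta^4)$ calls of \pr{Move}. Each call reads a constant number of
  locations from each state in the view, handles one state with $O(\Delta\log^2\Delta)$
  entries, and accesses at most $\Delta$ cells.\qed
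\end{proof}

\section{Proofs of Section~\ref{sec:words} and of the Main Theorems}\label{app:words}

In both versions of \pr{Word}, a word for $u$ has the least length $\ell$ with
$k\le d_\ell$, for some $k$ such that $|N(u)|\le k\le\load(u)$. Either $\ell=16$, or
$d_{\ell/2}<k$ and then $d_\ell<k^2$. This proves (W1) in both cases.

\begin{proof}[of Proposition~\ref{prop:detword}]
  The required element always exists, since at most $d$ colors are excluded. As long as
  $m_r>2^\ell=d^4$, we have
  \[ m_{r+1}\le6d^2\log m_r\le\max(d^4,\,36\log^2m_r), \]
  and $36\log^2m<m$ for $m>2^{16}$. So $\rho=O(\log^* n)$, uniformly in $d$, and the step
  bound follows.

  For (W2), let $u$ and $w$ be adjacent and have the same length. We show that
  $\gamma_r(u)\ne\gamma_r(w)$ whenever both are set. For $r=0$, the two transactions are
  pending at the same time, so they were invoked by different processes. Assume the claim for
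  $r$, and assume by symmetry that $\gamma_r(u)$ is set after $\gamma_r(w)$. The process that
  installs $\gamma_{r+1}(u)$ reads $\gamma_r(u)$ first, so it also finds $\gamma_r(w)$. Hence
  $\gamma_{r+1}(u)\notin S_r(\gamma_r(w))$, whereas
  $\gamma_{r+1}(w)\in S_r(\gamma_r(w))$.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:randword}]
  Suppose that adjacent transactions $u$ and $w$ have the same final word, and that the trial
  of $u$ that became final was installed later than that of $w$. The process that made it final
  read $\col(w)$ after both installations and found the word there, which is impossible. This
  proves (W2).

  \emph{Few processes draw at each length.} Every caller of $\pr{Finish}(u)$ is registered on a
  cell of $u$, and it remains so until $u$ is done. A caller that draws a word has completed its
  collect before $u$ is launched. Among the callers that draw with length $\ell$, the last to
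  begin its collect therefore finds all of them. So there are at most $d_\ell$ such callers.

  Call a draw a \emph{candidate} of $u$ from the moment it is made until its CAS fails or, if
  the CAS succeeds, until it is replaced by another trial. At any time, $u$ has at most
  $d_\ell+1$ candidates of length $\ell$.

  \emph{Few trials are installed.} Fix a horizon $H$. For a reachable configuration, a
  transaction $u$ already invoked and an adversary, let $Z_u$ be the number of trials installed
  in $\col(u)$ during the next $H$ steps. Let $M\le H$ be the supremum of $\mathbb{E}[Z_u]$ over
  all these choices. No trial is installed before $N(u)$ is set. By conditioning on the execution
  up to that moment, it suffices to bound $\mathbb{E}[Z_u]$ when $N(u)$ is already set.

  Successive iterations of one caller read different pointers in $\col(u)$. So, within the
  horizon, a caller takes part in at most $Z_u+3$ iterations and makes at most $Z_u+2$ draws. For
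  $u$, and for each $w\in N(u)$, the expected number of draws of length $\ell$ is therefore at
  most $d_\ell(M+2)$.

  A \emph{coincidence} consists of a draw for $u$ and a draw for some $w\in N(u)$ that give the
  same word, the later one being made within the horizon while the earlier one is a candidate.
  Consider a trial installed for $u$ within the horizon, other than the first and the last. It was
  drawn within the horizon. It was replaced because, at some moment when it was in $\col(u)$, the
  same word was in $\col(w)$ for some $w\in N(u)$. It is thus part of a coincidence. Hence $Z_u-2$
  is at most the number of coincidences.

  Fix $w\in N(u)$. Given the past, a draw of length $\ell$ for $u$ or for $w$ equals at most
  $(d_\ell+1)/d_\ell^4$ candidates of the other in expectation, because $|C_\ell|=d_\ell^4$. Only
  lengths with $|N(u)|\le d_\ell$ occur in coincidences. Summing over $w$ and $\ell$, we get
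  \[ M\ \le\ 2+\sum_\ell d_\ell\cdot2d_\ell(M+2)\cdot\frac{d_\ell+1}{d_\ell^4}
      \ \le\ 2+\frac{M+2}{4}, \]
  since $d_\ell$ ranges over $16,16^2,16^4,\dots$ Therefore $M\le10/3$ for every $H$. By monotone
  convergence, a call makes at most $10/3+3<7$ further iterations in expectation.\qed
\end{proof}

We can now assemble the upper bounds.

\begin{restated}{Theorems~\ref{th:det} and~\ref{th:rand}}
  The implementation is linearizable and $6$-local. A transaction takes
  $O(\Delta^2\log^* n+\Delta^{167})$ steps with deterministic words, and $O(\Delta^{167})$ expected
  steps with random words.
\end{restated}
\begin{proof}
  Linearizability is Proposition~\ref{prop:lin}. The process executing $v$ calls $\pr{Finish}(u)$
  for at most $\Delta$ transactions $u$, each at distance at most $1$ from $v$. By
  Lemma~\ref{lem:door}(2), it calls \pr{Move} at distance at most $5$, and it reads descriptors and
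  states at distance at most $6$. It accesses only cells of transactions at distance at most $5$.
  Records holding values belong to their cell, and all other records belong to the transaction they
  describe. So the implementation is $6$-local.

  Registration, each collect and the release of slots take $O(\Delta)$ steps. In each call of
  \pr{Finish}, line 3 takes $O(\Delta^{165}\log^3\Delta)$ steps by Proposition~\ref{prop:finish}. This
  holds in every execution, whatever words satisfying (W1) and (W2) were chosen. Line 2 takes
  $O(\Delta\log^* n)$ steps by Proposition~\ref{prop:detword}, or $O(\Delta)$ expected steps,
  conditionally on the past, by Proposition~\ref{prop:randword}. Summing over the calls gives both
  bounds.\qed
\end{proof}

The lower bound uses a theorem of Linial~\cite{Linial}. On an oriented ring of $n$ nodes, labeled by
an arbitrary permutation of $1,\dots,n$, every deterministic synchronous message-passing algorithm
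needs $\Omega(\log^* n)$ rounds to compute a maximal independent set, even with unbounded messages.

\begin{restated}{Theorem~\ref{th:lower}}
  If a deterministic, linearizable, $r$-local implementation takes at most $b$ steps per transaction
  in all executions on $n$ cells with loads at most $4$, then $b=\Omega(\log^* n/(r+1))$.
\end{restated}
\begin{proof}
  Given a labeled ring, let the node $p$ host the process $p$, the cell $p$, and the locations that
  belong to this cell or to the transaction of this process. All cells are initially $0$. The process
  $p$ invokes one transaction, on the cells of $p$ and of its successor. If both are $0$, the
  transaction sets them to $1$ and answers \emph{yes}. Otherwise it changes nothing and answers
  \emph{no}. All loads are at most $4$. By linearizability, the nodes that answer \emph{yes} form a
  maximal independent set.

  Invoke all transactions at the start, and schedule the processes in cycles. In each cycle, every
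  unfinished process takes one step, in increasing order of identifiers. By $r$-locality, the location
  it accesses is hosted within $r+1$ hops. The ring can simulate a cycle in $2(r+1)$ rounds: each node
  sends its operation to the host, which applies the operations it receives in order of identifiers and
  sends back the results. All processes finish within $b$ cycles. So the ring computes a maximal
  independent set in $O((r+1)b)$ rounds.\qed
\end{proof}

\end{document}
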